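\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lt}{\widetilde L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}

\title{The Bogomolov multiplier of quasisimple and\\ almost simple groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kunyavski\u\i, the Bogomolov multiplier vanishes for all finite almost simple groups, and for all finite quasisimple groups apart from some covers of $PSL(3,4)$. We give a short proof, based on the semisimple conjugacy class on which all fundamental characters vanish. Neither Blau's fixed-point theorem nor Ore's conjecture is used.
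\end{abstract}

\section*{Introduction}

Let a finite group $G$ act linearly and faithfully on a complex vector space $V$. Noether's problem asks whether $V/G$ is rational. Saltman \cite{Sa} showed that it need not be: its unramified Brauer group, which is zero for a rational variety, can be nonzero. Bogomolov \cite{Bo87} identified this obstruction with
\[
B_0(G)=\ker\Big[H^2(G,\Q/\Z)\to\prod_{A\subseteq G\ \mathrm{abelian}}H^2(A,\Q/\Z)\Big],
\]
now known as the \emph{Bogomolov multiplier} of $G$.

The first groups with $B_0(G)\ne0$ were $p$-groups, and Bogomolov \cite{Bo92} conjectured that no simple group has this property. Type $A_n$ was settled in \cite{BMP} and the general case by Kunyavski\u\i\ \cite{Ku}, who also treated quasisimple and almost simple groups. His proof rests on Blau's classification \cite{Bl} of the central elements of quasisimple groups that are not commutators. The recent proof for simple groups by Samperton and Segovia \cite{SS} starts from the same classification, in the extended form given in \cite{LOST}.

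Here we argue directly. The fundamental characters of a simply connected simple algebraic group identify its set of semisimple classes with an affine space \cite{St65}. The origin of this space is fixed by the centre and by all field and graph automorphisms. Together with Lang's theorem, this shows for all Lie types at once that central elements are commutators and that commuting outer automorphisms have commuting lifts. The classification of finite simple groups is still needed: the exceptional and sporadic multipliers are handled by Sylow's theorem or by counting rows in the Atlas \cite{At}. The machine computation and the theory of minimal factors that appear in \cite{Ku} are not needed.

The statements about central elements obtained on the way are Blau's. (We know his paper through \cite{Ku} and \cite{SS}, and claim no priority for any step that may occur in it, in particular for counting characters in the small cases.) The lifting statement is a special case of a theorem of Costantini, Lucchini and Nemmi \cite{CLN}, proved there type by type. Our proof of it exchanges one Frobenius map for another, an idea taken from Shintani descent \cite{Sh}. Our conjugacy class plays the part that Coxeter elements play for commutators in compact groups \cite{Go}.

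\section{Results}

Simple groups are understood to be finite and nonabelian, unless they are called algebraic. A \emph{quasisimple} group is a perfect central extension of a simple group $L$, and an \emph{almost simple} group is a group between $L$ and $\Aut(L)$. Covering groups are named as in \cite{At}.

\begin{thm}\label{quasi}
Let $G$ be quasisimple. Then $B_0(G)=0$, unless $G$ is $4_1.PSL(3,4)$ or $12_1.PSL(3,4)$. For these two groups $B_0(G)\cong\Z_2$.
\end{thm}

\begin{corol}\label{simple}
Every simple group has trivial Bogomolov multiplier.
\end{corol}

The corollary is used in the proof of the second theorem.

\begin{thm}\label{almost}
Let $G$ be almost simple. Then $B_0(G)=0$.
\end{thm}

\begin{rem}
The argument for Theorem \ref{almost} in \cite{Ku} replaces $G$ by $\Aut(L)$ and applies a formula for the Schur multiplier of a semidirect product. However, vanishing of $B_0$ does not in general pass to subgroups, and $\Aut(L)$ need not split over $L$ (take $L=A_6$). Lemmas \ref{lift} and \ref{out} below avoid both steps.
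\end{rem}

We write $[x,y]=xyx^{-1}y^{-1}$. A \emph{commutator} always means a single element of this form.

\section{Preliminaries}

This section lists the standard facts and the tabulated data on which the proofs depend.

\subsection{Schur multiplier}

Put $Q=\Q/\Z$, written multiplicatively. A class in $H^2(G,Q)$ corresponds to a central extension
\[
1\to Q\to E\to G\to1 .
\]
Since $Q$ is divisible, the class is zero if and only if $Q\cap[E,E]=1$.

A simple group $L$ has a universal central extension $\Lt$, with centre $M\cong H_2(L,\Z)$. The quasisimple groups over $L$ are the groups $\Lt/K$ with $K\subseteq M$, and pushing out $\Lt$ gives an isomorphism $\Hom(K,Q)\cong H^2(\Lt/K,Q)$. For a prime $\ell$, let $L_\ell$ be the quotient of $\Lt$ by the $\ell'$-part of $M$. We identify its centre with the $\ell$-part $M_\ell$ of $M$.

\subsection{Bogomolov multiplier}\label{sec:bog}

\begin{enumerate}
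\item The class of $E$ lies in $B_0(G)$ if and only if abelian subgroups of $G$ have abelian preimages in $E$, that is, if and only if $Q$ contains no commutator of $E$ other than $1$.

\item If $B_0$ vanishes for all Sylow subgroups of $G$, then $B_0(G)=0$. Indeed, restriction to a Sylow $\ell$-subgroup is injective on the $\ell$-part of $H^2(G,Q)$.

\item If $G$ has an abelian normal subgroup with cyclic quotient, then $B_0(G)=0$ \cite{Bo87}. Indeed, an extension as in (1) has the form $E=\langle N,b\rangle$ with $N$ abelian and normal, so $[E,E]=\{[n,b]:n\in N\}$ consists of commutators.

\item By (1), $B_0(\Lt/K)\cong\Hom(K/K_0,Q)$, where $K_0$ is generated by the commutators of $\Lt$ that lie in $K$. If $[x,y]$ is central, then $[x,y]^m=[x^m,y]$. Hence the $\ell$-part of $K_0$ is generated by those elements of $K\cap M_\ell$ that are commutators in $L_\ell$.

\item For a linear character $\lambda$ of $M_\ell$, let $k_\lambda$ be the number of irreducible complex characters of $L_\ell$ lying over $\lambda$. Frobenius' criterion \cite[Problem 3.10]{Is} says that $z\in M_\ell$ is a commutator in $L_\ell$ if and only if
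\[
f(z):=\sum_{\chi\in\mathrm{Irr}(L_\ell)}\frac{\chi(z)}{\chi(1)}=\sum_\lambda k_\lambda\lambda(z)\ne0 .
\]
\end{enumerate}

\subsection{Finite simple groups}\label{sec:fin}

\begin{enumerate}
\item \emph{Classification.} A simple group $L$ is alternating, sporadic, or of Lie type in some characteristic $p$. We count the Tits group as sporadic, and regard $B_2(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ as $PSL(2,9)$, $PSU(3,3)$, $PSL(2,8)$. Call a group of Lie type \emph{standard} unless its type, twisted or not, is $B_2$ or $F_4$ with $p=2$, or $G_2$ with $p=3$.

A standard group arises as follows. Let $\bG$ be a simply connected simple algebraic group of rank $r$ over $\overline\F_p$, with centre $Z$. Let $\varphi$ be its $p$-Frobenius map and $\Gamma\subseteq S_3$ its group of graph automorphisms. Form the abstract groups
\[
\Sigma=\langle\varphi\rangle\times\Gamma,\qquad \cE=\bG\rtimes\Sigma .
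\]
The exponent of $\varphi$ defines a homomorphism $\cE\to\Z$, which we call the \emph{degree}. Then $L=\bG^F/Z^F$ for some $F\in\Sigma$ of positive degree.

\item \emph{Algebraic groups.} Let $\chi_1,\dots,\chi_r$ be the characters of the irreducible $\bG$-modules whose highest weights are the fundamental weights. The map $(\chi_1,\dots,\chi_r)$ is a bijection from the set of semisimple classes of $\bG$ onto $\overline\F_p^{\,r}$ \cite[\S6]{St65}. Centralizers of semisimple elements of $\bG$ are connected \cite[\S8]{St68}.

Let $\sigma\in\Sigma$ have positive degree. By the Lang--Steinberg theorem \cite[21.7, 21.11]{MT}, the maps $g\mapsto\sigma(g)g^{-1}$ and $g\mapsto g^{-1}\sigma(g)$ are onto $\bG$. Moreover, suppose that $\bG$ acts transitively on a nonempty set $X$ with closed connected stabilizers, and that $s\colon X\to X$ satisfies $s(g\cdot x)=\sigma(g)\cdot s(x)$. Then the fixed points of $s$ form exactly one $\bG^\sigma$-orbit.

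\item \emph{Automorphisms} \cite[2.5, 5.2, 5.3]{GLS}. If $L$ is not isomorphic to a standard group, then $\Out(L)$ is cyclic. For standard $L$ put
\[
\cN=\{e\in\cE:[e,F]\in Z\},\qquad R=Z\langle F\rangle .
\]
Conjugation on $L=\bG^FZ/Z$ gives $\Aut(L)=\cN/R$ and $\Out(L)=\cN/\bG^FR$.

The diagonal automorphisms form an abelian normal subgroup $\cO$ of $\Out(L)$. The quotient is cyclic except possibly for the following untwisted types, where $\Phi$ denotes the cyclic group of field automorphisms. In type $D_{2m}$, the group $\Out(L)$ embeds in $\Phi\times S_4$. In types $A_n$ ($n\ge2$), $D_{2m+1}$ and $E_6$, we have $\Out(L)=\cO\rtimes(\Phi\times\Gamma)$, where $\cO$ is cyclic and $\Gamma\cong\Z_2$ inverts it.

\item \emph{Schur multipliers} \cite[5.2, 6.1]{GLS}. We use the isomorphisms $PSL(2,4)\cong A_5$, $PSL(2,9)\cong A_6$, $PSL(4,2)\cong A_8$, $PSL(3,2)\cong PSL(2,7)$ and $PSU(4,2)\cong PSp(4,3)$. If $M_\ell\ne1$, then one of the following holds.
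\begin{itemize}
\item[(a)] $L$ is standard, $\ell\ne p$, and $L_\ell$ is the quotient of $\bG^F$ by the $\ell'$-part of $Z^F$.
\item[(b)] $L$ is alternating, $\ell=|M_\ell|=2$, and double transpositions lift to elements of order $4$.
\item[(c)] $\ell=2$ and $L=Sp(6,2)$ or $\Omega^+(8,2)$; or $\ell=3$ and $L=A_6$, $A_7$, $M_{22}$, $\Omega(7,3)$ or $Fi_{22}$.
\item[(d)] $(L,\ell)$ is one of the twenty-two pairs in item (5).
\end{itemize}

\item \emph{Numbers of characters} \cite{At}. For nineteen pairs, $k_\lambda$ has the same value $k'$ for all $\lambda\ne1$. Of these tables we use only the inequality $k'<k_1$.
\begin{center}
\small
\begin{tabular}{c|cccccccc}
$\ell=2$&$M_{12}$&$J_2$&$HS$&$Ru$&$Suz$&$Fi_{22}$&$Co_1$&$B$\\\hline
$k_1$&15&21&24&36&43&65&101&184\\
$k'$&11&17&18&25&33&49&66&63
\end{tabular}

\medskip
\begin{tabular}{c|ccccc}
$\ell=2$&$Sz(8)$&$G_2(4)$&$PSU(6,2)$&$F_4(2)$&${}^2E_6(2)$\\\hline
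$k_1$&11&32&46&95&126\\
$k'$&8&23&31&75&76
\end{tabular}

\medskip
\begin{tabular}{c|cccccc}
$\ell=3$&$J_3$&$McL$&$O'N$&$Suz$&$Fi_{24}'$&$G_2(3)$\\\hline
$k_1$&21&24&30&43&108&23\\
$k'$&17&21&25&38&74&11
\end{tabular}
\end{center}
The other three pairs are as follows.
\begin{itemize}
\item $(M_{22},2)$. Here $M_2\cong\Z_4$, and $k_\lambda=12,11,8$ for $\lambda$ of order $1,2,4$.
\item $(PSU(4,3),3)$. Here $M_3\cong\Z_3^2$ and $k_1=20$. Of the four pairs $\lambda^{\pm1}\ne1$, two have $k_\lambda=16$ and two have $k_\lambda=13$.
\item $(PSL(3,4),2)$. Here $M_2\cong\Z_4^2$, $k_1=10$, and $k_\mu=8$ for each $\mu$ of order $2$. The square roots of each such $\mu$ form two pairs $\lambda^{\pm1}$. One pair has $k_\lambda=6$ and $L_2/\ker\lambda\cong4_1.L$; the other has $k_\lambda=7$ and $L_2/\ker\lambda\cong4_2.L$.
\end{itemize}
\end{enumerate}

\section{Proofs}

Both theorems rest on the following lemma, in the notation of \ref{sec:fin}(1),(2).

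\begin{lemm}\label{class}
Let $C$ be the semisimple class of $\bG$ on which $\chi_1,\dots,\chi_r$ all vanish. Then $C$ is stable under multiplication by $Z$ and under conjugation by $\cE$. For every $z\in Z$ and every $\sigma\in\Sigma$ of positive degree, the set
\[
C(\sigma,z)=\{x\in C:\sigma(x)=zx\}
\]
is nonempty, and $\bG^\sigma$ acts transitively on it by conjugation.
\end{lemm}

\begin{proof}
An element of $Z$ acts as a scalar on each irreducible module, so $\chi_i(zx)$ is a multiple of $\chi_i(x)$. Also $\chi_i(\varphi(x))=\chi_i(x)^p$, and $\Gamma$ permutes the $\chi_i$. All these operations preserve semisimplicity, so they preserve $C$. For the last assertion, apply the Lang--Steinberg theorem to $X=C$ and $s(x)=z^{-1}\sigma(x)$.
\end{proof}

For $\bG=SL_n$, the class $C$ consists of the semisimple matrices with characteristic polynomial $t^n+(-1)^n$.

\begin{proof}[Proof of Theorem \ref{quasi}]
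Call $(L,\ell)$ \emph{good} if every element of $M_\ell$ is a commutator in $L_\ell$. We go through \ref{sec:fin}(4) and show that every pair other than $(PSL(3,4),2)$ is good.

(a) Choose $x\in C(F,1)$. For $z\in Z^F$ we also have $zx\in C(F,1)$. By Lemma \ref{class}, $zx=gxg^{-1}$ for some $g\in\bG^F$, and so $z=[g,x]$.

(b) The preimage of $\langle(12)(34),(13)(24)\rangle$ is a quaternion group, whose central involution is a commutator.

(c) Let $L\subset L^*$ be simple groups, with index prime to $\ell$, whose multipliers have $\ell$-parts of the same order. The map $H_2(L,\Z)\to H_2(L^*,\Z)$ is onto on $\ell$-parts by transfer, hence bijective on them. Thus $L_\ell$ is a subgroup of $L^*_\ell$ with the same centre and with index prime to $\ell$. If a central element equals $[x,y]$ with $x,y\in L^*_\ell$, then $\langle x,y\rangle$ is nilpotent. We may therefore replace $x,y$ by their $\ell$-parts, which generate an $\ell$-group, and conjugate these into $L_\ell$ by Sylow's theorem. So $(L,\ell)$ is good if and only if $(L^*,\ell)$ is. This applies to the following inclusions from \cite{At}, and each chain contains a group covered by (a):
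\begin{align*}
\ell=2:&\quad Sp(6,2)\subset\Omega(7,3),\qquad \Omega^+(8,2)\subset P\Omega^+(8,3);\\
\ell=3:&\quad A_6\subset A_7\subset PSU(3,5),\qquad PSL(3,4)\subset M_{22},\qquad \Omega(7,3)\subset Fi_{22}\subset{}^2E_6(2).
\end{align*}

(d) Apply \ref{sec:bog}(5) to $1\ne z\in M_\ell$. For the nineteen tabulated pairs, $f(z)=k_1-k'>0$. For $(M_{22},2)$, the value $f(z)$ is $12-11$ or $12+11-2\cdot8$. For $(PSU(4,3),3)$, let $\lambda$ have kernel $\langle z\rangle$; then $f(z)=20+3k_\lambda-2(16+13)$, which is $10$ or $1$. All these pairs are good.

Now consider $(PSL(3,4),2)$. For an involution $z$ we get $f(z)=10+3\cdot8-2(6+7)=8$. Let $z$ have order $4$. Exactly one character $\mu$ of order $2$ is trivial on $z$. The square roots of the other two take the values $\pm i$ at $z$, and their contributions cancel in pairs. One pair of square roots of $\mu$ has kernel $\langle z\rangle$, and the other takes the value $-1$ at $z$. Hence
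\[
f(z)=10-8\pm2(7-6),
\]
which is zero exactly when $L_2/\langle z\rangle\cong4_1.L$. Multiplying $z$ by an involution outside $\langle z\rangle$ reverses the sign. It follows that every subgroup of $M_2$ is generated by commutators, except for the groups $\langle z\rangle$ of order $4$ with $f(z)=0$. In these, the commutators generate the subgroup of index $2$.

The theorem now follows from \ref{sec:bog}(4).
\end{proof}

For Theorem \ref{almost} we need two more lemmas. In both, $L$ is any simple group.

\begin{lemm}\label{lift}
Any two commuting elements of $\Out(L)$ have commuting lifts in $\Aut(L)$.
\end{lemm}

\begin{proof}
This is clear if $\Out(L)$ is cyclic, so let $L$ be standard. Represent the two elements by $a,b\in\cN$. The commutator $[b,a]$ lies in $\bG^FR$ and has degree $0$, so
\[
bab^{-1}=zga\qquad\text{with } z\in Z,\ g\in\bG^F .
\]
We want to get rid of $g$. We first build an abstract group in which this relation holds without $g$, and then map that group to $\cE$.

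The elements $a,b$ normalize $R=Z\langle F\rangle$, and $g$ centralizes it. So we can form
\[
P=(R\rtimes\langle\alpha\rangle)\rtimes\langle\beta\rangle,\qquad \beta\alpha\beta^{-1}=z\alpha,
\]
where $\alpha,\beta$ have infinite order and act on $R$ as $a,b$ do. Then $P/Z\cong\Z^3$, with basis $F,\alpha,\beta$. Let $\pi\colon P\to\Sigma$ be the homomorphism that kills $Z$ and sends this basis to the images of $F,a,b$ in $\Sigma$. The group $P$ acts on $Z$ through $\pi$.

\emph{Claim: $\pi$ lifts to a homomorphism $\rho\colon P\to\cE$ that is the identity on $Z$.}

The elements of $P/Z$ whose image has degree $0$ form a direct summand $\Z^2$. Its image is an abelian subgroup of $\Gamma\subseteq S_3$, hence cyclic. So there are $u,v,w\in P$, giving a basis of $P/Z$, such that $\sigma=\pi(u)$ has positive degree and $\pi(w)=1$. Put $\tau=\pi(v)$. The group $P$ is defined by $Z$, the action of $u,v,w$ on $Z$, and three relations
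\begin{equation}\label{rel}
uvu^{-1}=z_1v,\qquad uwu^{-1}=z_2w,\qquad vwv^{-1}=z_3w\qquad(z_i\in Z).
\end{equation}
Conjugating the third relation by $u$ gives $\tau(z_2)z_3=\sigma(z_3)z_2$.

By the Lang--Steinberg theorem there is $y\in\bG\tau$ with $\sigma y\sigma^{-1}=z_1y$. Choose $x\in C(\sigma,z_2)$. The element $x'=z_3^{-1}yxy^{-1}$ lies in $C$, and
\[
\sigma(x')=\sigma(z_3)^{-1}\tau(z_2)\,yxy^{-1}=z_2x' .
\]
By Lemma \ref{class}, $hx'h^{-1}=x$ for some $h\in\bG^\sigma$. Now $\sigma,hy,x$ satisfy \eqref{rel} in place of $u,v,w$, and act on $Z$ in the same way. This proves the claim.

The element $\rho(F)\in\bG F$ is $\bG$-conjugate to $F$, again by the Lang--Steinberg theorem. After conjugating $\rho$, we may assume that it is the identity on $R$. Then $a^{-1}\rho(\alpha)$ and $b^{-1}\rho(\beta)$ lie in $\bG$ and centralize $F$, so they lie in $\bG^F$. Thus $\rho(\alpha),\rho(\beta)\in\cN$ represent the given outer automorphisms. Their commutator lies in $Z$, so they commute in $\Aut(L)$.
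\end{proof}

\begin{lemm}\label{out}
$B_0(H)=0$ for every subgroup $H$ of $\Out(L)$.
\end{lemm}

\begin{proof}
By \ref{sec:bog}(2) we may assume that $H$ has prime power order. By \ref{sec:fin}(3) and \ref{sec:bog}(3), only one case needs attention: $\cO$ is cyclic and inverted by $\Gamma\cong\Z_2$, and the image of $H$ in $\Phi\times\Gamma$ is not cyclic. Then $H$ is a $2$-group, and its image is $\Phi_1\times\Gamma$ with $\Phi_1$ cyclic.

Let $E$ represent a class in $B_0(H)$, and let $N$ be the preimage of $H\cap\cO$ in $E$. The groups $N$ and $E/N$ are abelian, and $E=\langle N,a,b\rangle$, where $b^2\in N$ and $b$ inverts the cyclic group $N/Q$. The image of $b^2$ in $N/Q$ is both fixed and inverted by $b$. It therefore has order at most $2$ and is central in $H$. So $[a,b^2]=1$ by \ref{sec:bog}(1).

The set $S=\{[n,b]:n\in N\}$ is a normal subgroup of $E$, with $S\cap Q=1$ and $|N:QS|\le2$. For $x\in E$, $n\in N$ and $b'\in Nb$ we have $[xn,b']=x[n,b]x^{-1}[x,b']$. Hence the coset $S[x,b']$ consists of commutators, and can meet $Q$ only in $1$. We now work in $\bar E=E/S$, which contains $Q$. There we have
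\begin{equation}\label{star}
[x,b']\in Q\ \Longrightarrow\ [x,b']=1\qquad(x\in\bar E,\ b'\in\bar Nb).
\end{equation}
Put $c=[a,b]\in\bar N$. Note that $b$ centralizes $\bar N$, and that $[a,\bar N]\subseteq Q$ because $|\bar N:Q|\le2$.

If $c\in Q$, then \eqref{star} gives $[a,nb]=[a,n]c=1$ for all $n\in\bar N$, so $\bar E$ is abelian. If $c\notin Q$, then $c^2=[a,b^2]=1$ and $\bar N=Q\times\langle c\rangle$. Moreover $[a^2,b]=aca^{-1}c=[a,c]$ lies in $Q$, so it is trivial by \eqref{star}. Hence $\bar N$ is central and $[\bar E,\bar E]=\langle c\rangle$.

In both cases $Q$ meets $[\bar E,\bar E]$ trivially. Thus $Q\cap[E,E]=1$, and the class of $E$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Let $L\subseteq G\subseteq\Aut(L)$, and let $E$ represent a class in $B_0(G)$. By Corollary \ref{simple}, the preimage of $L$ in $E$ is $Q\times L$. The factor $L$ is its derived subgroup, hence is normal in $E$, and $E/L$ is a central extension of $G/L$ by $Q$.

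A commuting pair in $G/L$ lifts to a commuting pair in $G$ by Lemma \ref{lift}, and then to a commuting pair in $E$ by \ref{sec:bog}(1). So the class of $E/L$ lies in $B_0(G/L)$, which is zero by Lemma \ref{out}. The class of $E$ is its inflation, and is therefore zero as well.
\end{proof}

\end{document}
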